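# Graphon minimax rates by flipping one bit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the minimax theorems of Gao, Lu and Zhou for stochastic block models and Hölder graphons. The clustering term, previously obtained from a packing construction and Fano's inequality, follows from flipping one bit in an explicit block model. The same argument gives all the other lower bounds, and it works for i.i.d. uniform latent variables. The upper bounds follow from one Gaussian integral. The only results quoted are Hoeffding's lemma and Pinsker's inequality.

## 1. Results and earlier work

### Setting

Let $n\ge2$, and let $\mathcal E$ be the set of the $N=\binom n2$ unordered pairs from $[n]$. We identify symmetric matrices with zero diagonal with vectors in the Euclidean space $\mathbb R^{\mathcal E}$. Under $P_\theta$ we observe independent variables $A_e\sim\mathrm{Bernoulli}(\theta_e)$, $e\in\mathcal E$. The loss of an estimator $\hat\theta=\hat\theta(A)$ is
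$$L=\frac1{n^2}\sum_{i,j}(\hat\theta_{ij}-\theta_{ij})^2=\frac{2}{n^2}\|\hat\theta-\theta\|^2 .$$
Taking $\hat\theta\in\mathbb R^{\mathcal E}$ is no restriction, since symmetrizing a matrix and zeroing its diagonal cannot increase its loss.

The *block model* $\Theta_k$ consists of all $\theta_{ij}=Q_{z_iz_j}$ with $z\in[k]^n$ and $Q\in[0,1]^{k\times k}$ symmetric.

In the *graphon model*, $\theta_{ij}=f(\xi_i,\xi_j)$, where the unobserved design $\xi\in[0,1]^n$ has law $\mathbb P_\xi$. For $\alpha,M>0$, put $s=\lfloor\alpha\rfloor$ and $\mathcal D=\{(x,y)\in[0,1]^2:x\ge y\}$. As in [1], $\mathcal F_\alpha(M)$ is the class of symmetric $f:[0,1]^2\to[0,1]$ with
$$\max_{|\nu|\le s}\sup_{\mathcal D}|\partial^\nu f|+\max_{|\nu|=s}\ \sup_{v\ne v'\in\mathcal D}\frac{|\partial^\nu f(v)-\partial^\nu f(v')|}{|v-v'|_1^{\alpha-s}}\le M .$$

The two rates are
$$r_k=\frac{k^2}{n^2}+\frac{\log k}{n},\qquad \rho_\alpha=n^{-2\alpha/(\alpha+1)}+\frac{\log n}{n}.$$
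Up to factors depending on $\alpha$, the rate $\rho_\alpha$ equals its first term if $\alpha<1$ and its second term if $\alpha\ge1$.

**Theorem 1.** For all $1\le k\le n$,
$$\frac{r_k}{5120}\le\inf_{\hat\theta}\sup_{\theta\in\Theta_k}\mathbb E L\le 8r_k .$$

**Theorem 2.** There are positive constants $c=c(\alpha,M)$ and $C=C(M)$ such that
$$c\rho_\alpha\le\inf_{\hat\theta}\sup_{f\in\mathcal F_\alpha(M)}\sup_{\mathbb P_\xi}\mathbb EL\le C\rho_\alpha .$$
The lower bound holds even if the design is fixed to be i.i.d. uniform on $[0,1]$.

These contain the main results of Gao, Lu and Zhou [1, Theorems 1.1 and 1.2]. We prove them in Sections 2–4. Section 5, which is not needed for them, recovers the bounds in probability of [1, Theorems 2.1–2.4].

### Earlier proofs

The upper bound in [1] splits the error into three random terms, controls each by a separate lemma, and solves a quadratic inequality.

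The lower bound $k^2/n^2$ in [1] uses a Varshamov–Gilbert code and a $\chi^2$ version of Fano's inequality. For the clustering term $(\log k)/n$, the proof builds a connectivity matrix from a second code. It then packs the balanced label assignments by a volume argument and Stirling's formula, and applies Fano's inequality. Bounded $k$ needs a separate construction.

Klopp, Tsybakov and Verzelen [2] and Gao, Lu, Ma and Zhou [3] extended the rates to sparse graphs. Klopp, Lu, Tsybakov and Zhou [4] treated general structured matrices, choosing the fixed matrix in their lower bound by the probabilistic method. The shortest account I know is the survey of Gao and Ma [5, §2.2]. It streamlines the upper bound, but still invokes an empirical process estimate. For the clustering term it refers to the packing in [1], and says that this term "requires a very delicate lower bound construction".

### What is new

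The main new ingredient is the model in Lemma 2(b). A label carries about $\log k$ bits, and we arrange that each pair of vertices reads just one bit from each endpoint. Each bit is then read about $n/\log k$ times, so it stays hidden at signal size $\sqrt{(\log k)/n}$. This has three consequences.

* Both terms of both rates follow from one two-point argument about a single matrix entry. No code, packing or Fano inequality is used.
* The proofs of Theorems 1 and 2 need no divisibility assumptions and no distinction between bounded and large $k$.
* The labels are i.i.d., so the uniform design needs no extra work. The Hölder lower bound in [1] is stated with a supremum over designs, a distinction discussed in [7]. Optimality in the uniform setting is asserted in [2, §2.5] by reference to [1].

For the upper bound we keep the estimator of [1], and replace the error decomposition and the empirical process estimates by one exponential moment.

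The general techniques are classical. Flipping one coordinate at a time is Assouad's method [8]. Replacing a maximum by a Gaussian integral is the method of mixtures [9]; see also [10]. Smoothing with bump functions is standard [12]. Transferring block-model bounds to Hölder classes is the strategy of [1]. A construction with $O(\log k)$ large blocks appears in [6], for a different loss.

## 2. Two standard inequalities

Write $W=A-\theta$. Hoeffding's lemma [11] states that $\mathbb Ee^{\lambda(X-\mathbb EX)}\le e^{\lambda^2/8}$ for a random variable $X\in[0,1]$ and real $\lambda$. By independence,
$$\mathbb E_\theta\, e^{\langle W,v\rangle}\le e^{\|v\|^2/8}\qquad(v\in\mathbb R^{\mathcal E}).\tag{1}$$

Pinsker's inequality [12, Lemma 2.5] states that $\mathrm{TV}^2\le \mathrm{KL}/2$, where $\mathrm{TV}(P,P')=\sup_B|P(B)-P'(B)|$. Since $\log x\le x-1$, the KL divergence of $\mathrm{Bernoulli}(a)$ from $\mathrm{Bernoulli}(t)$ is at most $(a-t)^2/(t(1-t))$. If $0<p\le\frac12$ and $t\in[p/2,3p/2]$, then $t(1-t)\ge p^2/2$. Summing the divergences over $\mathcal E$ gives
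$$\mathrm{TV}(P_\theta,P_{\theta'})\le\frac{\|\theta-\theta'\|}{p}\qquad\text{for }\theta,\theta'\in[p/2,3p/2]^{\mathcal E}.\tag{2}$$

## 3. Upper bounds

For $z\in[k]^n$, let $V_z$ be the linear space of vectors $(Q_{z_iz_j})_{ij\in\mathcal E}$ with $Q$ real and symmetric. Its dimension is at most $k^2$. The least squares estimator $\hat\theta$ is a point of $V=\bigcup_zV_z$ nearest to $A$. Put $H=k^2+n\log k=n^2r_k$.

**Lemma 1.** For any $\theta\in[0,1]^{\mathcal E}$ there is a random variable $Z$ with $\mathbb Ee^Z\le e^H$ such that, for all $t\in V$,
$$\|\hat\theta-\theta\|^2\le4Z+2\|t-\theta\|^2-4\langle W,t-\theta\rangle .\tag{3}$$
In particular, $\mathbb E\|\hat\theta-\theta\|^2\le4H+2\|t-\theta\|^2$ for every fixed $t\in V$.

*Proof.* Let $G(v)=\langle W,v-\theta\rangle-\frac14\|v-\theta\|^2$ and $Z=\max_VG$. Expanding $\|A-\hat\theta\|^2\le\|A-t\|^2$ around $\theta$ and doubling gives
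$$\|\hat\theta-\theta\|^2-4G(\hat\theta)\le2\|t-\theta\|^2-4\langle W,t-\theta\rangle ,$$
which implies (3).

Fix $z$ and let $d=\dim V_z$. On $V_z$ the quadratic $G$ equals $G(v_z)-\frac14\|v-v_z\|^2$, where $v_z$ is its maximizer on $V_z$. Integrating over $V_z$ and using (1),
$$(4\pi)^{d/2}\,\mathbb Ee^{G(v_z)}=\int_{V_z}\mathbb Ee^{G(v)}\,dv\le\int_{V_z}e^{-\|v-\theta\|^2/8}\,dv\le(8\pi)^{d/2}.$$
The last step holds because projecting $\theta$ onto $V_z$ can only decrease $\|v-\theta\|$. Summing over $z$ gives $\mathbb Ee^Z\le k^n2^{k^2/2}\le e^H$.

Finally, $\mathbb EZ\le H$ by Jensen's inequality, and $\mathbb EW=0$. ∎

**Upper bound in Theorem 1.** Take $t=\theta$. ∎

**Upper bound in Theorem 2.** Let $\beta=\min(\alpha,1)$. On $\mathcal D$ we have $|f(v)-f(v')|\le M|v-v'|_1^\beta$, by definition if $\alpha<1$ and by the mean value theorem otherwise. By symmetry this extends to $[0,1]^2$, since sorting coordinates does not increase $\ell^1$ distances.

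Condition on $\xi$. Round each $\xi_i$ to a nearest point $\bar\xi_i$ of $\{(a-\frac12)/k:a\in[k]\}$, and put $t_{ij}=f(\bar\xi_i,\bar\xi_j)$. Then $t\in V$ and $|t_e-\theta_e|\le Mk^{-\beta}$ for all $e$. With $k=\lceil n^{1/(1+\beta)}\rceil\le n$, Lemma 1 gives
$$\mathbb EL\le 8r_k+2M^2k^{-2\beta}\le(32+2M^2)\,n^{-2\beta/(1+\beta)}+\frac{8\log n}{n}\le C(M)\rho_\alpha .\qquad∎$$

## 4. Lower bounds

### Two sign models

A *sign model with $K$ labels* consists of a symmetric, possibly random, matrix $Q\in\{\pm1\}^{K\times K}$ and i.i.d. uniform labels $z_1,\dots,z_n$ independent of $Q$. It defines signs $S_{ij}=Q_{z_iz_j}$.

We say that it has *flip cost at most $m$* if, for each $e\in\mathcal E$, some law-preserving transformation of $(Q,z)$ turns $S$ into a vector $S^e$ with
$$S^e_e=-S_e\qquad\text{and}\qquad\mathbb E|\Delta_e|\le m,\quad\text{where }\Delta_e=\{e':S^e_{e'}\ne S_{e'}\}.$$
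In words, any one sign can be reversed while changing at most $m$ signs on average. Necessarily $m\ge1$.

**Lemma 2.** For integers $1\le k,b\le n$ there are sign models with

(a) $k$ labels and flip cost at most $4n^2/k^2$;

(b) $b2^b$ labels and flip cost at most $2n/b$.

*Proof.* (a) Let the entries of $Q$ on and above the diagonal be independent fair signs. For $e=ij$, negate the entry $Q_{z_iz_j}=Q_{z_jz_i}$. This preserves the law of $Q$ given $z$. Only the pairs with the same unordered labels as $e$ change, so
$$\mathbb E|\Delta_e|\le1+\frac{2(n-2)}k+\binom{n-2}2\frac2{k^2}\le\Big(1+\frac nk\Big)^2\le\frac{4n^2}{k^2}.$$

(b) A label $z_i=(g_i,\sigma_i)$ consists of a group $g_i\in[b]$ and a string $\sigma_i\in\{\pm1\}^b$. Define the nonrandom matrix $Q$ by $Q_{(g,\sigma),(g',\sigma')}=\sigma(g')\sigma'(g)$, so that
$$\boxed{S_{ij}=\sigma_i(g_j)\,\sigma_j(g_i).}$$
For $e=ij$ with $i<j$, negate the single bit $\sigma_i(g_j)$. This preserves the law of the strings given the groups. The pairs that change are exactly the pairs $il$ with $g_l=g_j$. Hence $\mathbb E|\Delta_e|=1+(n-2)/b\le2n/b$. ∎

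### The two-point argument

**Lemma 3.** Take a sign model with flip cost at most $m$, and weights $w\in[0,1]^{\mathcal E}$ independent of it. Let $0<p\le\frac12$ and $0<\varepsilon\le p/(4\sqrt m)$, and set
$$\theta_e=p+\varepsilon w_eS_e .$$
Then every estimator satisfies $\mathbb EL\ge\frac18\varepsilon^2\min_e\mathbb Ew_e^2$, where $\mathbb EL$ averages over both $\theta$ and $A$.

*Proof.* Condition on $w$ and fix $e$. Let $h_e(A)=1$ if $\hat\theta_e\ge p$, and $h_e(A)=-1$ otherwise. Let $\theta^e$ be the parameter built from $S^e$. Since $S^e$ has the law of $S$ and $S^e_e=-S_e$,
$$\mathbb E[S_eh_e]=\tfrac12\,\mathbb E\big[S_e(\mathbb E_\theta h_e-\mathbb E_{\theta^e}h_e)\big]\le\mathbb E\,\mathrm{TV}(P_\theta,P_{\theta^e})\le\frac{2\varepsilon\sqrt m}{p}\le\frac12 .\tag{4}$$
Here we used (2), the bound $\|\theta-\theta^e\|\le2\varepsilon|\Delta_e|^{1/2}$, and Jensen's inequality.

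Thus $h_e\ne S_e$ with probability at least $\frac14$. On that event $|\hat\theta_e-\theta_e|\ge\varepsilon w_e$. Sum the squared errors over $e$, average over $w$, and use $2N/n^2\ge\frac12$. ∎

**Lower bound in Theorem 1.** Take $p=\frac12$, $w\equiv1$ and $\varepsilon=1/(8\sqrt m)$. If the sign model has at most $k$ labels, then $\theta\in\Theta_k$. A supremum is at least an average, so the minimax risk $R$ satisfies $R\ge1/(512m)$.

Model (a) gives $2048R\ge k^2/n^2$.

For $k\ge2$, use model (b) with the largest $b$ such that $b2^b\le k$. Then $k<(b+1)2^{b+1}\le8^b$, so $b\ge\frac13\log k$. This gives $3072R\ge(\log k)/n$, which also holds trivially for $k=1$. Add the two inequalities. ∎

### Smoothing

**Lower bound in Theorem 2.** Put $p=\frac12\min(M,1)$. Fix a nonzero smooth function $\phi:\mathbb R\to[0,1]$ with compact support in $(0,1)$. Given a sign model, number its labels $0,\dots,K-1$ and define the symmetric function
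$$f_Q(x,y)=p+\varepsilon\sum_{a,a'}Q_{aa'}\,\phi(Kx-a)\,\phi(Ky-a').$$

*Smoothness.* The summands have disjoint supports. So each derivative of $f_Q-p$ of order $j\in\{0,\dots,s+1\}$ is bounded by $B\varepsilon K^j$, for some $B=B(\alpha,\phi)\ge1$. Between two points at $\ell^1$ distance $d$, a derivative of order $s$ therefore changes by at most
$$2B\varepsilon K^s\min(1,Kd)\le2B\varepsilon K^\alpha d^{\alpha-s}.$$
The Hölder norm of $f_Q$ is thus at most $p+3B\varepsilon K^\alpha$. Also $|f_Q-p|\le\varepsilon$. Hence
$$f_Q\in\mathcal F_\alpha(M)\quad\text{whenever}\quad\varepsilon K^\alpha\le p/(3B).\tag{5}$$

*Design.* Let $u_1,\dots,u_n$ be i.i.d. uniform on $[0,1]$ and independent of $(Q,z)$. Then the variables $\xi_i=(z_i+u_i)/K$ are i.i.d. uniform on $[0,1]$ and independent of $Q$. Moreover,
$$f_Q(\xi_i,\xi_j)=p+\varepsilon\,\phi(u_i)\phi(u_j)\,S_{ij}.$$
This is the setting of Lemma 3, with $w_{ij}=\phi(u_i)\phi(u_j)$.

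*Choice of model.* We need a sign model with
$$K^\alpha\le4^\alpha\sqrt m\qquad\text{and}\qquad 1/m\ge c(\alpha)\rho_\alpha .\tag{6}$$

* If $\alpha<1$, use model (a) with $K=\lceil n^{1/(1+\alpha)}\rceil$ and $m=4n^2/K^2$. Then $K^\alpha/\sqrt m=K^{1+\alpha}/(2n)\le2^\alpha$, and $1/m\ge\frac14n^{-2\alpha/(1+\alpha)}$.
* If $\alpha\ge1$, use model (b) with $b=\lceil(\log_2n)/(8\alpha)\rceil\le\sqrt n$ and $m=2n/b$. Then $K^\alpha\le4^{b\alpha}\le4^\alpha n^{1/4}\le4^\alpha\sqrt m$, and $1/m\ge(\log n)/(16\alpha n)$.

Now take $\varepsilon=p/(4^{\alpha+1}B\sqrt m)$. By (5) and (6), every $f_Q$ lies in $\mathcal F_\alpha(M)$. By Lemma 3, the risk under the uniform design, averaged over $Q$, is at least
$$\frac{\varepsilon^2}{8}\Big(\int\phi^2\Big)^2\ge c(\alpha,M)\rho_\alpha .\qquad∎$$

This completes the proofs of Theorems 1 and 2. In model (b) the matrix $Q$ is not random. So for $\alpha\ge1$ and each $n$, the bound $(\log n)/n$ already holds for a single graphon that is known to the statistician.

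## 5. Complement: bounds in probability

Let $r$ denote $r_k$ in the block model and $\rho_\alpha$ in the graphon model.

**Theorem 3.**

(i) For every $\tau>0$, the estimators of Section 3 satisfy $L\le Cr+16\tau/n^2$ with probability at least $1-2e^{-\tau}$, uniformly over the class and the design. Here $C$ is absolute for block models and depends only on $M$ for graphons.

(ii) For every $\delta\in(0,1)$ there is $c>0$ such that every estimator has $\sup\mathbb P(L\ge cr)\ge1-\delta$. The supremum is over $\Theta_k$, with $c=c(\delta)$, or over $\mathcal F_\alpha(M)$ under the i.i.d. uniform design, with $c=c(\delta,\alpha,M)$.

Taking $\tau=C'n\log k+\log2$ or $\tau=C'n+\log2$ in (i) gives Theorems 2.1 and 2.3 of [1]. Taking $\delta=0.2$ in (ii) gives Theorems 2.2 and 2.4 of [1]. The latter takes a supremum over a class of designs which, as noted there, contains the i.i.d. uniform one.

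*Proof of (i).* In the graphon case, condition on $\xi$. By Markov's inequality, Lemma 1 and (1), each of the events
$$Z>H+\tau,\qquad-\langle W,t-\theta\rangle>\tfrac18\|t-\theta\|^2+\tau$$
has probability at most $e^{-\tau}$. Outside them, (3) gives $\|\hat\theta-\theta\|^2\le4H+\frac52\|t-\theta\|^2+8\tau$. Choose $t$ as in Section 3. ∎

*Proof of (ii).* In each setting, Section 4 supplies a sign model with $1/m$ at least a constant times $r$. For $\Theta_k$, take the model with the smaller $m$. Put $\gamma=\delta/16$.

*Case $m\le\gamma N$.* In the graphon setting, choose $\phi$ equal to $1$ on a set of measure at least $1-\gamma/2$. In both settings we then have $\mathbb P(w_e\ne1)\le\gamma$. Multiply the $\varepsilon$ of Section 4 by $\gamma$, so that $2\varepsilon\sqrt m/p\le\gamma$.

The flip at $e$ negates the product $S_eS_{e'}$ unless $e'\in\Delta_e$. The argument of (4), applied to the function $h_eh_{e'}$, therefore gives
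$$\mathbb E[S_eS_{e'}h_eh_{e'}]\le\mathbb E\,\mathrm{TV}(P_\theta,P_{\theta^e})+\mathbb P(e'\in\Delta_e)\le\gamma+\mathbb P(e'\in\Delta_e).$$
Let $Y=N^{-1}\sum_eS_eh_e$. Averaging over $e$ and $e'$ gives $\mathbb EY^2\le\gamma+m/N\le2\gamma$.

By Markov's inequality, each of the events $\{Y>\frac12\}$ and $\{\#\{e:w_e\ne1\}>N/8\}$ has probability at most $8\gamma=\delta/2$. Outside them, at least $N/4$ pairs have $h_e\ne S_e$, and at least $N/8$ of those have $w_e=1$. Hence $L\ge\varepsilon^2/16\ge cr$ with probability at least $1-\delta$ under the prior. The supremum over the class is at least this average.

*Case $m>\gamma N$.* Now $r$ is at most a constant times $n^{-2}$, and constant parameters suffice. Put $J=\lceil2/\delta\rceil$ and $\eta=p\delta/(2J)$. For $j\in[J]$, let every coordinate of $\theta^{(j)}$ equal $p+j\eta/\sqrt N\in[p,3p/2]$. These parameters belong to the model, and their mutual distances lie in $[\eta,p\delta/2]$.

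The $J$ events $\{\|\hat\theta-\theta^{(j)}\|<\eta/2\}$ are disjoint. So one of them, say the $j$th, has probability at most $\delta/2$ under $P_{\theta^{(1)}}$. By (2), it has probability at most $\delta$ under $P_{\theta^{(j)}}$. Outside it, the loss at $\theta^{(j)}$ is at least $\eta^2/(2n^2)\ge cr$. ∎
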